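# A short proof that discrete opfibration classifiers lift to lax algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capucci and Myers proved that, for a suitable 2-monad $T$, a discrete opfibration classifier lifts to lax $T$-algebras, where it classifies strict discrete opfibrations by lax morphisms. We give a short, self-contained proof of the full theorem. Each universal property involved says that a projection from a lax slice is fully faithful at certain objects, and such statements pass to algebras automatically. We also show that, for 2-monads preserving small maps, the hypotheses of the theorem are necessary.

## 1. Introduction

**Known results.** Discrete opfibration classifiers were introduced by Weber [W]. Capucci and Myers [CM, Theorem 6.14, Corollary 6.15, Theorem 6.19] proved that they lift to lax and pseudo algebras, in the setting of enhanced 2-categories [LS]. This gives a common explanation of Lambert's classification of discrete double fibrations [L] and of the discrete monoidal Grothendieck construction [MV].

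Koudenburg [K, Theorem 8.1] had earlier proved a lifting theorem for Yoneda embeddings in augmented virtual double categories. It is expected to subsume that of [CM], but the appendix of [CM] matches the hypotheses only roughly. The proof in [CM] is the only one I know of the theorem as stated. It has three separate parts:

1. a diagram chase showing that strict discrete opfibrations remain discrete opfibrations among algebras (Proposition 3.4);
2. a construction by hand of their pullbacks along lax morphisms, with coherence cells and both universal properties (Proposition 3.7);
3. a lifting theorem for marked-lax terminal objects in marked and codotted enhanced 2-categories (Theorem 6.4, building on Section 4).

**What is new.** We replace all three by one argument. For a 1-cell $q\colon q_1\to q_0$, consider the two projections from the lax slice of the arrow 2-category:
$$\mathcal K^\to\ \longleftarrow\ \mathcal K^\to/\!/q\ \longrightarrow\ \mathcal K/\!/q_0 .$$
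Being a discrete opfibration, being a pullback, and the universal property of a classifying square each say that one leg is an isomorphism on certain hom-categories (Lemma 3). Taking lax algebras turns this span into the same span for the 2-category of algebras (Lemma 1). Isomorphisms on hom-categories survive this passage (Lemma 2).

The axioms for lax morphisms are therefore never verified by a chase. They are recognised once, as the definition of a 2-cell in a lax slice. We need no markings, codottings, 2-fibrational Yoneda lemma or doctrinal adjunction, and we use no result of [CM]. The necessity of condition (D) in Theorem 1(3), and the converse in Theorem 2, are also new.

**Credit.** From [CM] we keep the use of the arrow 2-category and the construction of the algebra structure on the classifier (Step 2 below). Describing lax terminal objects by universal objects in hom-categories follows [GHL]. Lemma 1(b) is the two-dimensional form of the familiar fact that a slice of a category of algebras is monadic over the slice of the base. For lax slices and change of base between them, see [CL, M].

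## 2. Statement

All 2-categories, 2-functors and 2-monads are strict. Pullbacks and terminal objects are strict 2-limits. Juxtaposition denotes composition and whiskering, and a dot denotes vertical composition.

### Arrows and slices

The objects of $\mathcal K^\to$ are the 1-cells $p\colon p_1\to p_0$ of $\mathcal K$. A 1-cell, or *square*, $s\colon p\to q$ is a pair $(s_1,s_0)$ with $qs_1=s_0p$. A 2-cell is a pair $(\phi_1,\phi_0)$ with $q\phi_1=\phi_0p$. We call the components with index 1 and 0 the *top* and the *bottom*.

The objects of the *lax slice* $\mathcal K/\!/C$ are the 1-cells $x\colon X\to C$. A 1-cell $x\to y$ is a pair $(h,\phi)$ with $\phi\colon x\Rightarrow yh$, and $(k,\psi)(h,\phi)=(kh,\ \psi h\cdot\phi)$. A 2-cell $(h,\phi)\Rightarrow(h',\phi')$ is a 2-cell $\theta\colon h\Rightarrow h'$ with
$$y\theta\cdot\phi=\phi'.\tag{S}$$

A 1-cell $q$ is a *discrete opfibration* if, for every $e\colon X\to q_1$, each 2-cell out of $qe$ lifts to a unique 2-cell out of $e$. Equivalently, the functors between coslices
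$$e/\mathcal K(X,q_1)\longrightarrow qe/\mathcal K(X,q_0)$$
are isomorphisms. Such a $q$ reflects invertibility of 2-cells.

### Algebras

Let $(T,i,m)$ be a 2-monad on $\mathcal K$. A *lax algebra* is a 1-cell $a\colon TA\to A$ with 2-cells $\upsilon\colon 1\Rightarrow a\,i_A$ and $\mu\colon a\,Ta\Rightarrow a\,m_A$ such that
$$\mu\, i_{TA}\cdot\upsilon a=1,\qquad \mu\,Ti_A\cdot a\,T\upsilon=1,\qquad \mu\,m_{TA}\cdot\mu\,T^2a=\mu\,Tm_A\cdot a\,T\mu.\tag{L}$$
It is *pseudo* if $\upsilon$ and $\mu$ are invertible.

A *lax morphism* $(A,a)\to(C,c)$ is a 1-cell $f$ with a 2-cell $\bar f\colon c\,Tf\Rightarrow fa$ such that
$$f\upsilon_A=\bar f i_A\cdot\upsilon_Cf,\qquad f\mu_A\cdot\bar f\,Ta\cdot c\,T\bar f=\bar f m_A\cdot\mu_C\,T^2f.\tag{M}$$
It is *strict* if $\bar f$ is an identity. Composition is given by $\overline{gf}=g\bar f\cdot\bar g\,Tf$. An *algebra 2-cell* is a 2-cell $\phi\colon f\Rightarrow f'$ with
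$$\bar f'\cdot c\,T\phi=\phi a\cdot\bar f.\tag{N}$$
These form a 2-category $\mathrm{Lax}(T)$.

### Plumbuses and classifiers

A *plumbus* [CM, Definition 5.1] is a 2-category with the following data:

- a class of *tight* 1-cells, containing the identities and closed under composition and under invertible 2-cells;
- a terminal object $1$ such that every $X\to1$ is tight;
- a class of tight discrete opfibrations, called *small*, which *detect tightness*: if $p$ is small and $pe$ is tight, then $e$ is tight;
- for each small $q$ and each $f\colon B\to q_0$, a chosen pullback square $f^*q\to q$ with bottom $f$ and with $f^*q$ small. The chosen squares include the identities and are closed under composition.

In [CM], detection of tightness is phrased as a property of the chosen pullbacks ("left-tightness"). This is the same condition, since $1^*q=q$.

A *classifier* is a small map $u\colon\Omega_\bullet\to\Omega$ such that:

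- **(U1)** every small $p$ admits a pullback square $p\to u$;
- **(U2)** every pullback square $p\to u$ is an initial object of $\mathcal K^\to(p,u)$.

It suffices to check (U2) on chosen squares, since any pullback square into $u$ is a chosen one precomposed with an isomorphism. Section 6 checks that this definition agrees with both forms used in [CM].

A small $p$ is *perfect* if one, hence every, pullback square $p\to u$ has tight bottom. The classifier is *good* if the identity of $1$ is small and perfect.

A 2-monad is *enhanced* if it preserves tight maps and the components of $i$ and $m$ are tight. In that case let $\mathbf{Alg}\subseteq\mathrm{Lax}(T)$ be the full sub-2-category of lax algebras with tight structure map. Let $\mathbf{PsAlg}\subseteq\mathbf{Alg}$ be the full sub-2-category of pseudo algebras. In both, a morphism $(f,\bar f)$ is *tight* if $f$ is tight and $\bar f$ is invertible. It is *small* if $f$ is small and $\bar f$ is an identity.

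**Theorem 1 (Capucci–Myers).** *Let $T$ be an enhanced 2-monad on a plumbus $\mathcal K$.*

**(1)** *$\mathbf{Alg}$ and $\mathbf{PsAlg}$ are plumbuses.*

*Suppose further that $u$ is a classifier in $\mathcal K$ and that:*

- *(A) $Tu$ is small, so that there is a pullback square $w=(\omega_\bullet,\omega)\colon Tu\to u$;*
- *(B) $T$ preserves pullback squares into $u$;*
- *(C) $\omega$ is tight.*

**(2)** *The maps $\omega_\bullet$ and $\omega$ extend uniquely to lax algebra structures making $u$ strict, and $u$ is then a classifier in $\mathbf{Alg}$. Different choices of $w$ give isomorphic structures.*

**(3)** *These algebras are pseudo if and only if*

- *(D) the naturality squares $i_u$ and $m_u$ are pullbacks.*

*In that case $u$ is also a classifier in $\mathbf{PsAlg}$.*

**(4)** *A small map $p$ of algebras is perfect if and only if it is perfect in $\mathcal K$ and its structure square $Tp\to p$ is a pullback. In particular, a good classifier lifts to a good classifier.*

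## 3. Three lemmas

The lemmas concern arbitrary 2-categories and 2-monads.

**Lemma 1 (algebras in arrows and in slices).**

*(a) Let $T$ act componentwise on $\mathcal K^\to$. Its lax algebras form the full sub-2-category $\mathcal S\subseteq\mathrm{Lax}(T)^\to$ whose objects are the strict morphisms.*

*(b) A lax algebra $(C,c,\upsilon_C,\mu_C)$ determines a 2-monad $T_C$ on $\mathcal K/\!/C$ by*
$$T_Cx=c\,Tx,\qquad T_C(h,\phi)=(Th,\ c\,T\phi),\qquad T_C\theta=T\theta,$$
*with unit $(i_X,\upsilon_Cx)$ and multiplication $(m_X,\mu_CT^2x)$ at $x\colon X\to C$. Moreover,*
$$\mathrm{Lax}(T_C)\cong\mathrm{Lax}(T)/\!/C .$$

*Proof.* (a) A lax algebra structure on $p$ is a pair of structures on $p_1$ and $p_0$ with $pa_1=a_0Tp$, $\ p\upsilon_1=\upsilon_0p$ and $p\mu_1=\mu_0T^2p$. This is (M) with $\bar p=1$. A lax morphism $p\to q$ is a pair of lax morphisms with $qs_1=s_0p$ and $q\bar s_1=\bar s_0Tp$, that is, a commutative square in $\mathrm{Lax}(T)$. The 2-cells are the same on both sides.

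(b) The unit and multiplication are 2-natural by the interchange law. The first components of the monad laws are those of $T$. Their second components are the three equations (L) for $C$, whiskered with $Tx$, $Tx$ and $T^3x$ respectively.

A lax $T_C$-algebra consists of an object $f\colon A\to C$, a 1-cell $(a,\bar f)\colon c\,Tf\to f$, and 2-cells
$$\upsilon_A\colon(1,1)\Rightarrow(a\,i_A,\ \bar f i_A\cdot\upsilon_Cf),$$
$$\mu_A\colon(a\,Ta,\ \bar f\,Ta\cdot c\,T\bar f)\Rightarrow(a\,m_A,\ \bar fm_A\cdot\mu_CT^2f).$$
Its axioms are (L) for $A$, and condition (S) for these two 2-cells is exactly (M) for $f$. So it is a lax algebra $A$ together with a lax morphism $f\colon A\to C$.

A lax $T_C$-morphism from $f$ to $g\colon(B,b)\to(C,c)$ consists of a 1-cell $(h,\phi)$ and a 2-cell
$$\bar h\colon(b\,Th,\ \bar g\,Th\cdot c\,T\phi)\Rightarrow(ha,\ \phi a\cdot\bar f).$$
Its axioms are (M) for $h$, and (S) for $\bar h$ is exactly (N) for $\phi\colon f\Rightarrow gh$. On both sides a 2-cell is a 2-cell of $\mathcal K$ satisfying (N) and (S), and composition is given by the same formulas. ∎

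Call a 2-functor $F\colon\mathcal A\to\mathcal B$ *fully faithful at* $(x,y)$ if $\mathcal A(x,y)\to\mathcal B(Fx,Fy)$ is an isomorphism of categories. It is fully faithful *out of* $x$ if this holds for all $y$, and *into* $y$ if it holds for all $x$.

**Lemma 2 (transfer).** *Let $F\colon\mathcal A\to\mathcal B$ commute strictly with 2-monads on $\mathcal A$ and $\mathcal B$, both written $T$, and with their units and multiplications.*

*(a) If $F$ is fully faithful at $(T^ny,y)$ for all $n\ge0$, then every lax algebra structure on $Fy$ lifts uniquely to $y$.*

*(b) If $x,y$ are lax algebras and $F$ is fully faithful at $(T^nx,y)$ for all $n\ge0$, then the induced 2-functor on lax algebras is fully faithful at $(x,y)$.*

*Proof.* A lax algebra structure on $y$ consists of objects, arrows and equations in the categories $\mathcal A(T^ny,y)$. A lax morphism $x\to y$, or an algebra 2-cell between two such, consists of objects, arrows and equations in the categories $\mathcal A(T^nx,y)$. In each case $F$ identifies these with the corresponding data and equations in $\mathcal B$. ∎

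The last lemma involves no monad. Let $\mathcal L$ be a 2-category, and let $\mathcal A\subseteq\mathcal L^\to$ be a full sub-2-category whose objects include all identities $1_X$. For $q\in\mathcal A$ consider
$$\mathcal A\ \xleftarrow{\ P\ }\ \mathcal A/\!/q\ \xrightarrow{\ Q\ }\ \mathcal L/\!/q_0.\tag{$\dagger$}$$
Here $P$ is the projection, sending a square $s\colon p\to q$ to $p$, and $Q$ takes bottoms.

**Lemma 3 (recognition).** *Let $s\colon p\to q$ be a square in $\mathcal A$.*

*(a) $s$ is initial in $\mathcal A(p,q)$ if and only if $P$ is fully faithful out of $s$.*

*(b) $q$ is a discrete opfibration in $\mathcal L$ if and only if $Q$ is fully faithful into $1_q$.*

*(c) If $q$ is a discrete opfibration, then $s$ is a pullback in $\mathcal L$ if and only if $Q$ is fully faithful into $s$.*

*Proof.* Let $t\colon r\to q$ be any square in $\mathcal A$.

(a) If $s$ is initial, each $k\colon p\to r$ admits exactly one 2-cell $s\Rightarrow tk$, and (S) is automatic. For the converse take $t=1_q$.

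(b) For $e\colon X\to q_1$, consider the functor
$$G_e\colon(\mathcal L/\!/q_1)(e,s_1)\to(\mathcal L/\!/q_0)(qe,s_0),\qquad(k,\phi)\mapsto(pk,q\phi),\quad\theta\mapsto p\theta .$$
An object or arrow of $(\mathcal A/\!/q)(t,s)$ consists of a top and a bottom such that $G_{t_1}$ of the top is the bottom precomposed with $r$. So the action of $Q$ on this hom-category is a pullback of $G_{t_1}$. For $t=(e,qe)\colon1_X\to q$, it is $G_e$ itself. Hence $Q$ is fully faithful into $s$ exactly when every $G_e$ is an isomorphism. For $s=1_q$, the $G_e$ are the coslice functors in the definition of a discrete opfibration.

(c) Fix $X$ and write $[Y]=\mathcal L(X,Y)$. Then $G_e$ is the functor
$$(e/[q_1])\times_{[q_1]}[p_1]\longrightarrow(qe/[q_0])\times_{[q_0]}[p_0].$$
Since $e/[q_1]\cong qe/[q_0]$, this is the base change along $e/[q_1]\to[q_1]$ of the comparison functor
$$\gamma_X\colon[p_1]\longrightarrow[q_1]\times_{[q_0]}[p_0].$$
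As $e$ varies, the functors $e/[q_1]\to[q_1]$ are jointly surjective on objects and on arrows. So all $G_e$ are isomorphisms if and only if all $\gamma_X$ are, which says that $s$ is a pullback. ∎

## 4. Proof of Theorem 1

Let $q$ be a strict morphism of lax algebras, that is, a lax algebra in $\mathcal K^\to$. Form $(\dagger)$ with $\mathcal L=\mathcal K$ and $\mathcal A=\mathcal K^\to$. Its three vertices carry the 2-monads $T$, $T_q$ and $T_{q_0}$, and both legs commute with them. By Lemma 1, passing to lax algebras gives
$$\mathcal S\ \longleftarrow\ \mathcal S/\!/q\ \longrightarrow\ \mathrm{Lax}(T)/\!/q_0 .$$
This is again $(\dagger)$, now with $\mathcal L=\mathrm{Lax}(T)$ and $\mathcal A=\mathcal S$. We apply Lemma 2 to each leg.

**Step 1: the right leg gives pullbacks.** Suppose $q$ is a discrete opfibration in $\mathcal K$ and $s\colon p\to q$ is a pullback in $\mathcal K$. By Lemma 3(c), $Q$ is fully faithful into $s$.

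By Lemma 2(a), every way of making $p_0$ a lax algebra and $s_0$ a lax morphism lifts uniquely to a way of making $s$ a square in $\mathcal S$. By Lemma 2(b), the right leg for algebras is fully faithful into every such lift.

Taking $s=1_q$, Lemma 3(b) shows that $q$ is a discrete opfibration in $\mathrm{Lax}(T)$. Lemma 3(c) then shows that every lift of $s$ is a pullback in $\mathrm{Lax}(T)$.

**Step 2: the algebra structure on $u$.** Assume (A)–(C). If $s\colon p\to u$ is a pullback, then so is $w\,Ts$, by (B). Hence
$$1_u,\qquad w,\qquad w\,Tw,\qquad w\,Tw\,T^2w$$
are pullbacks, and so are initial. There are therefore unique 2-cells $\upsilon\colon1_u\Rightarrow w\,i_u$ and $\mu\colon w\,Tw\Rightarrow w\,m_u$. Each equation in (L) holds because its two sides are parallel arrows out of an initial object. So $u$ is a lax algebra in $\mathcal K^\to$.

**Step 3: the left leg gives classification.** Take $q=u$, and let $s\colon p\to u$ be a pullback in $\mathcal K$. Since $T_us=w\,Ts$, every $T_u^ns$ is a pullback and hence initial. By Lemma 3(a), $P$ is fully faithful out of every $T_u^ns$.

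By Lemma 2(a), for every lax algebra structure on $p$, the square $s$ lifts uniquely to $\mathcal S$. The lift is a pullback by Step 1. It is initial in $\mathcal S(p,u)$ by Lemmas 2(b) and 3(a).

These steps establish all the universal properties. It remains to keep track of tightness and invertibility.

**Part (1).** Tight morphisms of algebras compose, and they are closed under invertible 2-cells by (N). The object $1$, with its unique algebra structure, is terminal, and the maps into it are tight.

A small morphism $p$ is tight, and it is a discrete opfibration by Step 1. It detects tightness because it does so in $\mathcal K$ and because $\overline{pe}=p\bar e$ is invertible only if $\bar e$ is.

As chosen pullbacks, take the lifts from Step 1 of the chosen pullbacks $p\to q$ in $\mathcal K$. By uniqueness of lifts, they include the identities and are closed under composition. They stay in $\mathbf{Alg}$, since $pa_1=a_0Tp$ is tight and hence so is $a_1$. They stay in $\mathbf{PsAlg}$, since $p\upsilon_1=\upsilon_0p$ and $p\mu_1=\mu_0T^2p$, and $p$ reflects invertibility.

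**Part (2).** Step 2 gives the unique structure. Both $\omega$ and $u\omega_\bullet=\omega\,Tu$ are tight, so $\omega_\bullet$ is tight and $u$ is a small map of $\mathbf{Alg}$. Step 3 gives (U1), and it gives (U2) for the chosen squares.

For two choices of $w$, Step 3 lifts $1_u$ uniquely to a lax morphism in each direction. By uniqueness these are mutually inverse.

**Parts (3) and (4).** For any classifier $u$ we have:

> $(\ast)$ If $s\colon p\to u$ is a pullback, then a 2-cell $\phi\colon s\Rightarrow s'$ is invertible if and only if $s'$ is a pullback.

Indeed, if $s'$ is a pullback, then $\phi$ is an arrow between initial objects. If $\phi$ is invertible, then $s\cong s'$ in $\mathcal K^\to/\!/u$, so $s'$ is a pullback by Lemma 3(c). Note also that $\phi$ is invertible as soon as its bottom is, because $u\phi_1=\phi_0p$.

By $(\ast)$, the cells $\upsilon$ and $\mu$ are invertible exactly when $w\,i_u$ and $w\,m_u$ are pullbacks. By the pasting lemma for pullbacks, this is (D). In that case (U1) and (U2) restrict to the full sub-2-category $\mathbf{PsAlg}$. This proves (3).

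Let $p$ be a small map of algebras with structure square $a$, and let $s\colon p\to u$ be as in Step 3. By $(\ast)$, the bottom of $\bar s\colon w\,Ts\Rightarrow sa$ is invertible exactly when $sa$, equivalently $a$, is a pullback. This gives the criterion in (4). The structure square of the identity of $1$ is a square between identities, hence a pullback, so goodness lifts. ∎

## 5. The hypotheses are necessary

**Theorem 2.** *Let $u$ be a classifier in a plumbus $\mathcal K$, and let $T$ be an enhanced 2-monad that preserves small maps. Suppose some lax algebra structure $(w,\upsilon,\mu)$ on $u$ makes it a classifier in $\mathbf{Alg}$. Then $w$ is a pullback and (A)–(C) hold. In particular, the structure is the one in Theorem 1.*

*Proof.* Let $s\colon p\to u$ be a chosen pullback in $\mathcal K$. We show that $v=w\,Ts$ is a pullback.

The free algebra $(Tp,m_p)$ is a small map of $\mathbf{Alg}$, so there is a pullback square $d\colon Tp\to u$ in $\mathbf{Alg}$. It is also a pullback in $\mathcal K$, being a chosen square precomposed with an isomorphism. Thus $d$ is initial both among squares of algebras and among squares in $\mathcal K$.

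By Lemma 1(b), the free $T_u$-algebra on $s$ is a lax morphism $v\colon Tp\to u$ with $\bar v=\mu\,T^2s$. Let $\theta\colon d\Rightarrow v$ be the unique algebra 2-cell, and let $\psi\colon s\Rightarrow d\,i_p$ be the unique 2-cell. Put
$$\rho=\bar d\,Ti_p\cdot w\,T\psi\colon v\Rightarrow d.$$
Initiality of $d$ gives $\rho\cdot\theta=1$, and initiality of $s$ gives $\theta i_p\cdot\psi=\upsilon s$. Using $m_p\,Ti_p=1$, then (N), then (L), we get
$$\begin{aligned}
\theta\cdot\rho&=(\theta m_p\cdot\bar d)\,Ti_p\cdot w\,T\psi\\
&=\bar v\,Ti_p\cdot w\,T(\theta i_p\cdot\psi)\\
&=(\mu\,Ti_u\cdot w\,T\upsilon)\,Ts=1 .
\end{aligned}$$
So $v$ is a pullback by $(\ast)$.

Taking $s=1_u$ shows that $w$ is a pullback. By the pasting lemma, $Ts$ is then a pullback for every chosen $s$, which gives (B). Condition (A) holds by hypothesis, and (C) holds because structure maps in $\mathbf{Alg}$ are tight. ∎

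## 6. Agreement with the definitions in [CM]

Let $u$ be a small map in a plumbus $\mathcal K$. Let $\mathcal D\subseteq\mathcal K^\to$ be the full sub-2-category of small maps, and let $\mathcal C\subseteq\mathcal D/\!/u$ be the full sub-2-category of pullback squares. In [CM, Definitions 4.12 and 5.5], a classifier is defined by either of the following conditions.

- **(ML)** The projection $P\colon\mathcal C\to\mathcal D$ has a 2-functorial section $p\mapsto d_p$, $k\mapsto(k,d_k)$, such that $d_u\cong1_u$ and $d_k$ is invertible whenever $k$ is a pullback. (That is, $u$ is "marked-lax terminal".)
- **(Eq)** The pullback 2-functor $(-)^*u\colon\mathcal K/\!/\Omega\to\mathcal D$ is an equivalence over $\mathcal K$.

Preservation of tight maps is automatic here, since a square between small maps with tight bottom also has tight top.

**Proposition 4.** *Each of (ML) and (Eq) is equivalent to the conjunction of (U1) and (U2).*

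*Proof.* By Lemma 3(a) and its proof, (U1) and (U2) say that $P\colon\mathcal C\to\mathcal D$ is surjective on objects and fully faithful. The image of $P$ is closed under isomorphism, so this says that $P$ is an equivalence.

By Lemma 3(c), $Q\colon\mathcal C\to\mathcal K/\!/\Omega$ is fully faithful. The chosen pullbacks therefore extend uniquely to a section $R$ of $Q$, which is an equivalence over $\mathcal K$. Since $PR=(-)^*u$, this settles (Eq).

If (U1) and (U2) hold, then $P$ has a section with $d_u=1_u$. For a pullback $k$, the 2-cell $d_k$ joins initial objects and so is invertible. Thus (ML) holds.

Conversely, assume (ML). Then (U1) is clear. For $k\colon p\to u$ in $\mathcal D$, let $\lambda_k$ be the composite $d_p\Rightarrow d_uk\cong k$. It is invertible when $k$ is a pullback. By (S), we have $\theta\cdot\lambda_k=\lambda_{k'}$ for every $\theta\colon k\Rightarrow k'$. Hence $\lambda_{d_p}$ is an invertible idempotent, so it is the identity. Every $\theta\colon d_p\Rightarrow k$ therefore equals $\lambda_k$. So $d_p$ is initial, and so is every pullback square $k\cong d_p$. ∎

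Applying Proposition 4 to $\mathcal K$ and to the plumbuses of algebras gives Theorem 1 in both forms of [CM]. In particular, for each algebra $B$, pullback of $u$ is an equivalence from the category of lax morphisms $B\to\Omega$ to the category of strict small discrete opfibrations over $B$.

## References

- **[CL]** M. M. Clementino and F. Lucatelli Nunes, *Lax comma 2-categories and admissible 2-functors*, arXiv:2002.03132.
- **[CM]** M. Capucci and D. J. Myers, *Classifying strict discrete opfibrations with lax morphisms*, arXiv:2510.23531. Numbering refers to the revised version.
- **[GHL]** A. Gagna, Y. Harpaz and E. Lanari, *Bilimits are bifinal objects*, J. Pure Appl. Algebra 226 (2022).
- **[K]** S. R. Koudenburg, *A double-dimensional approach to formal category theory*, arXiv:1511.04070.
- **[L]** M. Lambert, *Discrete double fibrations*, Theory Appl. Categ. 37 (2021).
- **[LS]** S. Lack and M. Shulman, *Enhanced 2-categories and limits for lax morphisms*, Adv. Math. 229 (2012).
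- **[M]** L. Mesiti, *Colimits in 2-dimensional slices*, arXiv:2305.01494.
- **[MV]** J. Moeller and C. Vasilakopoulou, *Monoidal Grothendieck construction*, Theory Appl. Categ. 35 (2020).
- **[W]** M. Weber, *Yoneda structures from 2-toposes*, Appl. Categ. Structures 15 (2007).
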